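\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator\Adm{Adm}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\val{val}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\defect{def}
\def\GL{{\mathrm{GL}}}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cC{\mathcal C}
\def\bn{\mathbf n}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\title{The dimension problem for\\Rapoport--Zink spaces is NP-hard}
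\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that it is NP-hard to compute the dimension of Rapoport--Zink spaces, that is, of the unions $X(\mu,b)_K$ of affine Deligne--Lusztig varieties. This holds for the basic class at Iwahori level, hence for supersingular loci of unitary Shimura varieties, and there even a rough estimate is NP-hard. At other parahoric levels, it also holds for unramified groups with minuscule cocharacter and for the split group $\GL_n$. Unless $\mathrm P=\mathrm{NP}$, the hyperspecial dimension formula therefore has no efficiently computable extension to parahoric level. The proofs use intersections with semi-infinite orbits.
\end{abstract}

\section{Introduction}
Much of the arithmetic of a Shimura variety is studied through the Newton stratification of its reduction modulo $p$. When the level at $p$ is parahoric, a Newton stratum is close to being the product of a central leaf and (the reduced scheme underlying) a Rapoport--Zink space. Leaves have a simple dimension formula. So in order to know the dimension of a Newton stratum, for instance of the supersingular locus, one has to know the dimension of a Rapoport--Zink space.

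Rapoport \cite{Rap05} put this problem into group-theoretic terms. Let $G$ be a reductive group over a local field $F_0$, and let $\breve F_0$ be the completed maximal unramified extension. To a cocharacter $\mu$, an element $b\in G(\breve F_0)$ and a Frobenius-stable parahoric subgroup $K\subset G(\breve F_0)$, one attaches
\begin{align*}
X(\mu,b)_K=\{g\in G(\breve F_0)/K\mid g^{-1}b\,\mathrm{Frob}(g)\in K\Adm(\mu)K\},
\end{align*}
where $\Adm(\mu)$ is the admissible set. This is a finite union of affine Deligne--Lusztig varieties. Two questions come first.
\begin{enumerate}[(Q1)]
\item For which $b$ is $X(\mu,b)_K$ non-empty?
\item What is its dimension in that case?
\end{enumerate}
The first one is settled. For the second one, there are closed formulas at the two extreme levels. Write $\nu(b)$ for the Newton point, $\defect(b)$ for the defect, $2\rho$ for the sum of the positive roots and $w_0$ for the longest element of the Weyl group.

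\begin{theorem}\label{thm:known}
\begin{enumerate}[(a)]
\item For every $K$, we have $X(\mu,b)_K\neq\emptyset$ if and only if $b$ satisfies Mazur's inequality, i.e.\ $[b]\in B(G,\mu)$ \cite{He16}. Assume this for the next two statements.
\item If $K$ is hyperspecial, then \cite{GHKR06,Vie06,Ham15,Zhu17}
\begin{align*}
\dim X(\mu,b)_K=\langle\mu-\nu(b),\rho\rangle-\tfrac12\defect(b).
\end{align*}
\item Let $G$ be quasi-split and $K=I$ an Iwahori subgroup. If $\mu$ is sufficiently regular and $\nu(b)$ is sufficiently far below $\mu$, then the dimension exceeds the value in (b) by $\frac12(\ell(w_0)-\ell_R)$. Here, $\ell_R$ is the least reflection length in the Frobenius-twisted conjugacy class of $w_0$ \cite{HY21}.
\end{enumerate}
\end{theorem}

Sadhukhan weakened the regularity assumption in (c) and treated other parahoric levels of split groups under genericity hypotheses \cite{Sad21,Sad24}. G\"ortz--Yu computed the dimension of the Siegel supersingular locus at Iwahori level in even genus \cite{GY12}. The cases of dimension zero are classified \cite{GHR22,HNY24}, and so are the cases of largest possible dimension when $b$ is basic \cite{GHR22}.

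There are also general algorithms for the individual affine Deligne--Lusztig varieties inside $X(\mu,b)_I$, based on foldings \cite{GHKR06} or on class polynomials \cite{He14}. Schremmer \cite{Sch23a,Sch23b} expressed many of their dimensions by longest paths in the double Bruhat graph, with the aim of finding an Iwahori analogue of the hyperspecial theory. All of these methods answer (Q2) by a maximum over an exponentially large set. In Theorem~\ref{thm:known} (c), this maximum can be evaluated, and one may hope that in general it equals the value in (b) plus an explicit correction term.

We show that no such correction term exists unless $\mathrm P=\mathrm{NP}$, where \emph{explicit} may be taken to mean anything that can be evaluated in polynomial time.

Let $F/F_0$ be unramified of degree $d$, and let $G=\Res_{F/F_0}\GL_n$. Then $\mu=(\mu_1,\dotsc,\mu_d)$ is a list of vectors in $\Z^n$, and $K$ is given by a composition of $n$. It will be enough to consider $b=t^\nu$, where $t$ is a uniformizer and $\nu\in\Z^n$. All integers in the input are written in unary, so none of the difficulty is caused by large numbers.

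\begin{theorem}[{Cf.\ Corollary~\ref{cor:NP} and Theorems~\ref{thm:basic}, \ref{thm:unramified}, \ref{thm:split}}]\label{thm:main}
Given $n,d,\mu,K,\nu$ and an integer $D$, it is NP-complete to decide whether $\dim X(\mu,t^\nu)_K\geq D$. This remains true under any one of the following restrictions.
\begin{enumerate}[(a)]
\item The level is Iwahori, $b=1$, and each $\mu_h$ lies on at most two root hyperplanes.
\item The cocharacter $\mu$ is minuscule, and $K$ is given by the composition $(1,n-1)$.
\item The group is $G=\GL_n$, i.e.\ $d=1$.
\end{enumerate}
In case (a), for every fixed $\varepsilon>0$, it is NP-hard to determine the dimension up to an additive error of $\langle\mu,2\rho\rangle^{1-\varepsilon}$.
\end{theorem}

The varieties in (a) also arise from minuscule cocharacters over ramified extensions. In this guise, they uniformize supersingular loci of unitary Shimura varieties with Iwahori level (Remark~\ref{rem:shimura}). The Shimura variety has dimension $\langle\mu,2\rho\rangle$, so the exponent $1-\varepsilon$ is optimal.

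Case (a) shows that the regularity assumption in Theorem~\ref{thm:known} (c) cannot be dropped, even if only two walls per factor are allowed. Case (b) concerns a level of type $\Gamma_0(p)$ at an unramified prime. There, the NP-complete question is whether a Newton stratum has full dimension, which is the non-basic version of a question answered in \cite{GHR22}. Case (c) shows that the difficulty is not caused by Weil restriction alone.

Behind (a) lies an exact criterion, which does not refer to complexity theory. Consider distinct points $y_1,\dotsc,y_n$ on an oriented circle. For $i<j$, the \emph{arc condition} $[i\to j]$ asks that the arc from $y_i$ to $y_j$ contain $y_{i-1}$ and $y_{j+1}$, but none of $y_{i+1},\dotsc,y_{j-1}$. The condition $[j\to i]$ asks the same of the arc from $y_j$ to $y_i$.

\begin{theorem}[{Cf.\ Theorem~\ref{thm:criterion}}]
To each list $\cC$ of arc conditions, we attach an explicit cocharacter $\mu=(\mu_1,\dotsc,\mu_d)$ with $d\leq4\,\#\cC$ such that
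\begin{align*}
\dim X(\mu,1)_I\leq\langle\mu,\rho\rangle+\frac d2\binom n2-\#\cC.
\end{align*}
Equality holds if and only if the conditions in $\cC$ have a common solution.
\end{theorem}

Our starting point is the approach of \cite{Sch23a}, which goes back to G\"ortz--Haines--Kottwitz--Reuman \cite{GHKR06}: we replace $X(\mu,b)_K$ by intersections with semi-infinite orbits. In Section~\ref{sec:orbits}, we adapt this to several factors and decompose the intersections by folded alcove walks, as in \cite{PRS09,MST19}. Section~\ref{sec:folds} contains the main new observation. If $\mu_h$ lies on two walls, then an optimal walk gives up one unit of length in order to gain two folds. This exchange is possible precisely when the starting alcove satisfies an arc condition. In Section~\ref{sec:cyclic}, we show that arc conditions encode the cyclic ordering problem of Galil--Megiddo \cite{GM77}. Case (a) follows in Section~\ref{sec:basic}. Cases (b) and (c) need different constructions, which we give in Section~\ref{sec:parahoric}.

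It is essential that the rank is unbounded: for fixed $n$, the problem in Theorem~\ref{thm:main} is solvable in polynomial time. Our results also leave room for formulas in smaller families. We do not decide the cases of split groups at Iwahori level, of basic loci at unramified primes, or of groups outside type $A$.

\section{Notation}
Let $F$ be a non-archimedean local field of any characteristic, with uniformizer $t$. Let $L=\breve F$, with ring of integers $\cO$ and Frobenius $\sigma$ over $F$. We only study dimensions, and we regard all affine flag varieties as perfect ind-schemes \cite{Zhu17,BS17}. The standard basis of $L^n$, and that of $\Z^n$, is $e_1,\dotsc,e_n$. We let $U\subset\GL_n$ be the group of unipotent upper triangular matrices, and put
\begin{align*}
N=\binom n2,\qquad \omega_k=e_1+\dots+e_k,\qquad \ell(\lambda)=\sum_{u<v}|\lambda_u-\lambda_v|\quad(\lambda\in\Z^n).
\end{align*}
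For $\mu=(\mu_1,\dotsc,\mu_d)$, we write $\ell(\mu)=\sum_h\ell(\mu_h)$. This is the number $\langle\mu,2\rho\rangle$ of the introduction.

For lattices $\Lambda,\Lambda'\subset L^n$, let $\inv(\Lambda,\Lambda')$ be the dominant (i.e.\ weakly decreasing) vector $\lambda$ such that $(\Lambda,\Lambda')$ is a $\GL_n(L)$-translate of $(\cO^n,t^\lambda\cO^n)$. In inequalities for the dominance order, every vector stands for its dominant rearrangement.

A \emph{type} is a family $\bn=(n_m)_{m\in\Z/r}$ of non-negative integers with sum $n$. A \emph{chain} of type $\bn$ is an increasing family of lattices $\cL=(\Lambda_m)_{m\in\Z}$ such that $\Lambda_{m-r}=t\Lambda_m$ and $\Lambda_m/\Lambda_{m-1}$ has length $n_m$. These chains form a partial affine flag variety $\GL_n(L)/K$. Chains of type $(1,\dotsc,1)$ are called \emph{complete}, and correspond to $K=I$. We write $\inv(\cL,\cL')\leq\lambda$ if $\inv(\Lambda_m,\Lambda'_m)\leq\lambda$ for all $m$. This holds if and only if the relative position of the two chains lies in $K\Adm(\lambda)K$, by Haines--Ng\^o \cite{HN02} for complete chains and by G\"ortz \cite{Gor05} in general.

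For $G=\Res_{F/F_0}\GL_n$ as in the introduction, Frobenius permutes the $d$ factors of $G(\breve F_0)$ cyclically. So we may regard $b$ as an element of $\GL_n(L)$. Up to Frobenius twists of the factors, which do not affect dimensions, we then have
\begin{align}\label{eq:X}
X(\mu,b)_K=\{(\cL_0,\dotsc,\cL_d)\mid \inv(\cL_{h-1},\cL_h)\leq\mu_h\text{ for all }h,\ \ \cL_d=b\sigma\cL_0\}.
\end{align}
We also denote this by $X(\mu,b)_\bn$. The same description applies if $F/F_0$ is ramified with residue degree $d$. In that case, $\mu_h$ is the sum of the dominant components of the cocharacter that lie above the $h$-th embedding of the residue field.

We use coordinates on the standard apartment. Let $\cP$ be the set of $y\in\Z^n$ whose entries are pairwise distinct modulo $n$. All congruences below are modulo $n$. Each $y\in\cP$ defines a complete chain $\cL(y)$ by
\begin{align*}
\Lambda_m(y)=\bigoplus_{u=1}^n t^{\lceil (y_u-m)/n\rceil}\cO e_u.
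\end{align*}
The line $\Lambda_m(y)/\Lambda_{m-1}(y)$ is spanned by a multiple of the $e_u$ with $y_u\equiv m$, and $t^\lambda\cL(y)=\cL(y+n\lambda)$. A \emph{coordinate chain} is a chain all of whose lattices have the form $t^\lambda\cO^n$. The complete coordinate chains are exactly the $\cL(y)$.

The extended affine Weyl group $\widetilde W$ consists of the bijections $x:\Z\to\Z$ with $x(m+n)=x(m)+n$. It acts simply transitively on $\cP$, entry by entry. A pair of complete chains has \emph{position} $x$ if it is a $\GL_n(L)$-translate of $(\cL(y),\cL(x(y)))$; this does not depend on $y$. The group $\widetilde W$ is generated by the length zero element $\tau:m\mapsto m+1$ and the simple reflections $s_m$, $m\in\Z/n$, where $s_m$ exchanges $m$ and $m+1$. If $y_u\equiv m$ and $y_v\equiv m+1$, we say that $u$ \emph{rises} and $v$ \emph{falls} when $s_m$ acts on $y$. An arbitrary reflection replaces two entries $y_u,y_v$ by $y_u-\delta,y_v+\delta$, where $\delta\equiv y_u-y_v$.

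For $y,z\in\cP$ and $u\neq v$, put
\begin{align*}
\ell_{uv}(y,z)=\Bigl\lfloor\frac{z_u-z_v}n\Bigr\rfloor-\Bigl\lfloor\frac{y_u-y_v}n\Bigr\rfloor=-\ell_{vu}(y,z).
\end{align*}
This is a signed count of separating hyperplanes, so that $\ell(x)=\sum_{u<v}|\ell_{uv}(y,x(y))|$. The set $\Adm(\lambda)$ consists of the elements that are, in the Bruhat order, at most one of the \emph{translations} $x$ with $x(y)\in y+nS_n\lambda$. These translations have length $\ell(\lambda)$. We have $\Adm(-\lambda)=\Adm(\lambda)^{-1}$.

\section{Semi-infinite orbits}\label{sec:orbits}
By the Iwasawa decomposition, every $U(L)$-orbit of chains contains exactly one coordinate chain. We first compare $X(\mu,t^\nu)_K$ with these orbits. For $d=1$ and Iwahori level, the comparison is \cite[Theorem~6.3.1]{GHKR06}, and our proof follows the same idea.

Fix a type, and finite sets $R_1,\dotsc,R_d$ of relative positions of chains of that type. An \emph{$R$-sequence} is a sequence of chains $(\cL_0,\dotsc,\cL_d)$ such that $(\cL_{h-1},\cL_h)$ has relative position in $R_h$ for all $h$. The empty set has dimension $-\infty$.

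\begin{proposition}\label{prop:GHKR}
Let $\nu\in\Z^n$ be dominant, and let $X$ be the set of $R$-sequences with $\cL_d=t^\nu\sigma\cL_0$. For a coordinate chain $\cL$, let $Y(\cL)$ be the set of $R$-sequences with $\cL_0=\cL$ and $\cL_d\in U(L)t^\nu\cL$. Then
\begin{align*}
\dim X=\max_\cL\dim Y(\cL)-\ell(\nu).
\end{align*}
\end{proposition}
\begin{proof}
Fix $\cL$, and write $Y=Y(\cL)$ and $\varphi(g)=t^\nu\sigma(g)t^{-\nu}$. The stabilizer $S$ of $\cL$ in $U(L)$ is defined by lower bounds on the valuations of the matrix entries. The stabilizer of $t^\nu\cL$ is $\varphi(S)$. Since $\nu$ is dominant, this is a subgroup of $S$ of codimension $\ell(\nu)$.

For integers $a,a'>0$, let $H$ resp.\ $H'$ be the group of those $g\in U(L)$ whose $(u,v)$-entry lies in $t^{-a(v-u)}\cO$ resp.\ $t^{a'-a(v-u)}\cO$ for all $u<v$. Both are preserved by $\varphi$, and $H'$ is normal in $H$. The chains occurring in $Y$ form a bounded set. So for large $a$, we have $S\subseteq H$, and the last chain of each element of $Y$ lies in $Ht^\nu\cL$. Given $a$, choose $a'$ so large that $H'$ lies in $\varphi(S)$ and fixes all chains occurring in $Y$.

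The map $g\mapsto g^{-1}\varphi(g)$ on $H/H'$ is surjective with finite fibres. To see this, filter $H/H'$ by the distance from the diagonal. The graded pieces are sums of copies of $\cO/t^{a'}$. On each copy, the map is $t^c\sigma-1$ for some $c\geq0$, which is surjective with finite kernel.

Now consider
\begin{align*}
Z=\{(g,\cL_\bullet)\in H/H'\times Y\mid \cL_d=g^{-1}\varphi(g)t^\nu\cL\}.
\end{align*}
The projection $Z\to Y$ is surjective with fibres of dimension $\dim\varphi(S)/H'$. The map $(g,\cL_\bullet)\mapsto g\cL_\bullet$ sends $Z$ onto the part of $X$ where the first chain lies in $H\cL$, with fibres isomorphic to $S/H'$. So this part has dimension $\dim Y-\ell(\nu)$. Each bounded subset of $X$ is covered by finitely many such parts, and the claim follows.
\end{proof}

The sets $Y(\cL)$ can be decomposed by folded alcove walks.

\begin{definition}
A \emph{word} for $x\in\widetilde W$ is a factorization into letters $s_m$ and $\tau^{\pm1}$ with exactly $\ell(x)$ letters of the first kind. A \emph{walk of type $x$} starts at some $y\in\cP$ and reads the letters of a word for $x$ in the order in which they act. A letter $\tau^{\pm1}$ is always applied to the current point. At a letter $s_m$, let $u$ be the rising and $v$ the falling index for the current point.
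\begin{enumerate}[(a)]
\item If $u<v$, the letter is applied.
\item If $u>v$, the letter is either applied or skipped. A skipped letter is a \emph{fold}.
\end{enumerate}
The \emph{dimension} of the walk is the number of steps of kind (a) plus the number of folds. Its \emph{score} is $\ell(x)$ plus the number of folds. A walk of type $(x_1,\dotsc,x_d)$ is a concatenation of walks of types $x_1,\dotsc,x_d$, with dimensions and scores added. It is \emph{closed} if it ends at its starting point.
\end{definition}

Walks can be translated by $n\Z^n$. Whether a fold is allowed depends only on the current point and the letter. So a walk of type $x$, read backwards, is a walk of type $x^{-1}$ with the same score.

\begin{lemma}[{Cf.\ \cite[Theorem~7.1]{PRS09}}]\label{lem:walks}
Fix $y\in\cP$ and words for $x_1,\dotsc,x_d$. Consider the sequences of complete chains with $\cL_0=\cL(y)$ and successive positions $x_1,\dotsc,x_d$. They form a disjoint union of non-empty locally closed pieces, indexed by the walks from $y$ along these words. Each piece has the dimension of its walk. If the walk ends at $y'$, then $\cL_d\in U(L)\cL(y')$ on the piece.
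\end{lemma}
\begin{proof}
Two chains in position $x$ are joined by a unique gallery following a given word for $x$. By induction and $U(L)$-equivariance, it suffices to treat one letter applied to $\cL(y)$. The letters $\tau^{\pm1}$ just renumber the lattices. The chains in position $1$ or $s_m$ correspond to the lines in the plane $\Lambda_{m+1}(y)/\Lambda_{m-1}(y)$. This plane is spanned by multiples of $e_u$ and $e_v$, and the two coordinate lines give $\cL(y)$ and $\cL(s_my)$ respectively. A root subgroup of $U(L)$ fixes the coordinate line with the smaller index and permutes all other lines transitively. So if $u<v$, the chains in position $s_m$ form an affine line in the orbit of $\cL(s_my)$. If $u>v$, they consist of the point $\cL(s_my)$ and a punctured affine line in the orbit of $\cL(y)$.
\end{proof}

\begin{corollary}\label{cor:score}
The set of sequences of complete chains with successive positions $x_1,\dotsc,x_d$ and $\cL_d=\sigma\cL_0$ has dimension equal to half the largest score of a closed walk of type $(x_1,\dotsc,x_d)$. This holds for any fixed choice of words. In particular, $2\dim X(\mu,1)_I$ is the largest score of a closed walk with $x_h\in\Adm(\mu_h)$ for all $h$.
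\end{corollary}
\begin{proof}
The quantity $\sum_{u<v}\lfloor(y_u-y_v)/n\rfloor$ increases by one at a step of kind (a). It decreases by one at a step of kind (b) that is not a fold, and is otherwise constant. In a closed walk, these two kinds of steps are therefore equally frequent, so the dimension is half the score. Now apply Proposition~\ref{prop:GHKR} and Lemma~\ref{lem:walks}.
\end{proof}

\begin{corollary}\label{cor:NP}
The problem of deciding whether $\dim X(\mu,t^\nu)_\bn\geq D$ lies in NP. For fixed $n$, it can be solved in polynomial time.
\end{corollary}
\begin{proof}
We may assume that $\nu$ is dominant. Let $\pi$ be the projection from complete chains to chains of type $\bn$, and let $W_\bn$ be generated by those $s_m$ for which $\pi$ forgets $\Lambda_m$. Fix a complete chain. As $x$ runs through the elements that are shortest in $W_\bn x$, the cells of chains in position $x$ are mapped by $\pi$ isomorphically onto the pieces of a partition of $\GL_n(L)/K$.

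By Proposition~\ref{prop:GHKR} and Lemma~\ref{lem:walks}, the number $\dim X(\mu,t^\nu)_\bn+\ell(\nu)$ is thus the largest dimension of a walk of some type $(x_1,\dotsc,x_d)$, from some $y$ to some $y'$, such that
\begin{align*}
x_h\text{ is shortest in }W_\bn x_h,\qquad \inv\bigl(\pi\cL(y),\pi\cL(x_h(y))\bigr)\leq\mu_h,\qquad \pi\cL(y')=t^\nu\pi\cL(y).
\end{align*}
We may assume $y\in\{1,\dotsc,n\}^n$. The second condition bounds the entries of $x_h(y)-y$ by a polynomial in the input size. So such a walk is a certificate of polynomial size, and it can be checked in polynomial time. For fixed $n$, there are only polynomially many candidates for each $x_h$ and polynomially many reachable points. The maximum is then found by dynamic programming along the letters.
\end{proof}

\section{Walks with many folds}\label{sec:folds}
By Corollary~\ref{cor:score}, we have to weigh the length of an admissible element against the number of folds it allows.

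\begin{definition}
Let $y,z\in\cP$. A total order $\succ$ on $\{1,\dotsc,n\}$ is \emph{compatible} with $(y,z)$ if $\ell_{uv}(y,z)>0$ implies $u\succ v$. The pair $(y,z)$ is \emph{steep} if $\ell_{u+1,u}(y,z)>0$ for all $u<n$.
\end{definition}

If $\ell_{uv}(y,z)>0$, then $z_u-y_u>z_v-y_v$. So ordering the indices by the entries of $z-y$, with ties broken arbitrarily, gives a compatible order. For a steep pair, the vector $z-y$ is strictly increasing.

Up to conventions, compatible orders are the length positive elements used in \cite{Sch23a}. Part (a) of the next lemma is a version for walks of the bound obtained there from the double Bruhat graph; the bound $N$ goes back to Lusztig \cite{Lus85}. Part (c) reflects Shi's description of the lowest two-sided cell \cite{Shi87}.

\begin{lemma}\label{lem:folds}
Let $x\in\widetilde W$, $y\in\cP$ and $z=x(y)$.
\begin{enumerate}[(a)]
\item Let $\succ$ be compatible with $(y,z)$. A walk of type $x$ from $y$ has at most
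\begin{align*}
\#\{(u,v)\mid u\succ v\text{ and }u>v\}\leq N
\end{align*}
folds.
\item If such a walk has $N$ folds, then $(y,z)$ is steep, and the endpoint $y'$ satisfies $y'_{n+1-u}\equiv z_u$ for all $u$.
\item If $(y,z)$ is steep, then there is a walk of type $x$ from $y$ with $N$ folds.
\end{enumerate}
\end{lemma}
\begin{proof}
We compare the walk with the unfolded gallery from $y$ to $z$ along the same word. Each letter $s_m$ of that gallery changes exactly one of the numbers $\ell_{uv}$, $u<v$, and it does so by one. There are only $\ell(x)$ such letters, so no cancellation occurs. Hence $\ell_{uv}(y,z)>0$ whenever $u$ rises and $v$ falls at some step of the gallery.

At any moment, let $\tilde y$ be the current point of the walk and $\tilde z$ that of the gallery. Define $c\in S_n$ by $\tilde y_{c(u)}\equiv\tilde z_u$, and put
\begin{align*}
A(c)=\#\{(u,v)\mid u\succ v\text{ and }c(u)>c(v)\}.
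\end{align*}
Initially $c$ is the identity, and $c$ only changes at folds. Consider a fold at which $u$ rises and $v$ falls in the gallery. Then $u\succ v$ by compatibility, and $c(u)>c(v)$ because the fold is allowed. The fold exchanges the values $c(u)$ and $c(v)$, so it decreases $A(c)$. This proves (a).

Suppose that there are $N$ folds. By (a), the usual order is the only compatible one. If we had $\ell_{u+1,u}(y,z)\leq0$, then exchanging $u$ and $u+1$ would give a second one. So $(y,z)$ is steep. At the end of the walk, we have $A(c)=0$, i.e.\ $c(u)=n+1-u$. This proves (b).

If $(y,z)$ is steep, then a multiple of $n$ lies strictly between $y_{u+1}-y_u$ and $z_{u+1}-z_u$ for each $u$. After translating $y$ and $z$ by the same element of $n\Z^n$, we may thus assume that $y$ is decreasing and $z$ is increasing. Along the four points
\begin{align*}
y,\qquad o=(n,\dotsc,2,1),\qquad (1,2,\dotsc,n),\qquad z,
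\end{align*}
each of the functions $\tilde y\mapsto\lfloor(\tilde y_u-\tilde y_v)/n\rfloor$ is monotone. Hence $x=x''w_0x'$ with lengths adding up, where $x'(y)=o$ and $w_0$ is the longest element of $\langle s_1,\dotsc,s_{n-1}\rangle$. At the point $o$, each of $s_1,\dotsc,s_{n-1}$ may be folded. So we can apply all letters of $x'$, fold all $N$ letters of $w_0$, and apply all letters of $x''$.
\end{proof}

Through its residues, each $y\in\cP$ defines $n$ distinct points on the oriented circle $\mathbb R/n\Z$. Every cyclic order of $n$ labelled points arises in this way.

\begin{definition}\label{def:arc}
Let $2\leq i<j\leq n-1$ with $j-i\geq2$.
\begin{enumerate}[(a)]
\item We call $i-1,j+1$ the \emph{outer} indices and $i+1,\dotsc,j-1$ the \emph{inner} indices. Distinct points $y_1,\dotsc,y_n$ on an oriented circle satisfy the \emph{arc condition} $[i\to j]$ if the open arc from $y_i$ to $y_j$ contains both outer points and no inner point. They satisfy $[j\to i]$ if the same holds for the open arc from $y_j$ to $y_i$.
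\item Let $\lambda^0=(0,1,\dotsc,n-1)$. Let $\lambda^{ij}$ be the vector $\lambda$ with $\lambda_1=0$ and
\begin{align*}
\lambda_{u+1}-\lambda_u=\begin{cases}0,&u\in\{i-1,j\},\\1,&\text{otherwise.}\end{cases}
\end{align*}
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:twoWalls}
Let $y\in\cP$, and consider the walks from $y$ whose type lies in $\Adm(\lambda)$.
\begin{enumerate}[(a)]
\item If $\lambda=\lambda^0$, their score is at most $\ell(\lambda)+N$, and this bound is attained. Every walk attaining it ends at a point $y'$ with $y'_{n+1-u}\equiv y_u$.
\item If $\lambda=\lambda^{ij}$, their score is at most $\ell(\lambda)+N-1$. This bound is attained if and only if $y$ satisfies $[i\to j]$. Every walk attaining it ends at a point $y'$ with $y'_{n+1-u}\equiv y_{s(u)}$, where $s$ is the transposition of $i$ and $j$.
\end{enumerate}
The same statements hold if a constant vector is added to $\lambda$.
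\end{proposition}
\begin{proof}
Adding a constant vector multiplies $\Adm(\lambda)$ by a power of $\tau^n$, which affects neither scores nor residues. Write $x$ for the type of the walk and $z=x(y)$.

In (a), the bound follows from Lemma~\ref{lem:folds} (a). Equality means that $x$ is a translation and that there are $N$ folds. Then $z_u\equiv y_u$, and Lemma~\ref{lem:folds} (b) gives the endpoint. The pair $(y,y+n\lambda^0)$ is steep, so the bound is attained.

We turn to (b). If $x$ is a translation, then $z-y$ has two pairs of equal entries. Breaking both ties against the usual order, we see from Lemma~\ref{lem:folds} (a) that there are at most $N-2$ folds. All other $x$ satisfy $\ell(x)\leq\ell(\lambda)-1$. This proves the bound. It is attained exactly when $\ell(x)=\ell(\lambda)-1$ and there are $N$ folds.

Suppose that it is attained, so that $(y,z)$ is steep. As $x$ is covered by a translation in the Bruhat order, there are a permutation $\lambda'$ of $\lambda$, indices $u\neq v$ and an integer $\delta\equiv y_u-y_v$ such that
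\begin{align}\label{eq:cover}
z=y+n\lambda'-\delta(e_u-e_v).
\end{align}
The entries of $z-y$ are distinct, so $\lambda'_u$ and $\lambda'_v$ must be the two repeated values of $\lambda$. We name the indices such that $\lambda'_u=\lambda_j$ and $\lambda'_v=\lambda_i$, and put $r=\lambda_j-\lambda_i=j-i\geq2$. Exchanging these two entries of $\lambda'$ and replacing $(u,v,\delta)$ by $(v,u,nr-\delta)$ gives the same $z$. So we may assume $\delta\leq nr/2$. Since $n\nmid\delta$, the integer $m=\lfloor\delta/n\rfloor$ then satisfies $2m<r$. For $w\neq u,v$, put
\begin{align*}
m_w=\Bigl\lfloor\frac{y_v-y_w+\delta}n\Bigr\rfloor-\Bigl\lfloor\frac{y_v-y_w}n\Bigr\rfloor\in\{m,m+1\}.
\end{align*}
Using $y_u\equiv y_v+\delta$, we compute for the pair $(y,z)$ that
\begin{align}\label{eq:counts}
\ell_{uv}=r-2m-1\geq0,\qquad \ell_{uw}=\lambda_j-\lambda'_w-m_w,\qquad \ell_{vw}=\lambda_i-\lambda'_w+m_w.
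\end{align}
For two indices $w,w'$ different from $u,v$, we have $\ell_{ww'}=\lambda'_w-\lambda'_{w'}$.

As a function of $m_w$, the sum $|\ell_{uw}|+|\ell_{vw}|$ is convex and symmetric about $r/2$. So it is at least its value at zero when $m_w\leq0$, and at most that value when $0\leq m_w\leq r$. If $m<0$, this gives $\ell(x)>\ell(\lambda)$. If $m\geq0$, it gives $\ell(x)\leq\ell(\lambda)-2m-1$. We conclude that $m=0$, i.e.\ $0<\delta<n$. Now $m_w=1$ if $y_w$ lies on the arc from $y_v$ to $y_u$, and $m_w=0$ otherwise. By \eqref{eq:counts},
\begin{align}\label{eq:length}
\ell(x)=\ell(\lambda)-1-2\,\#\{w\mid \lambda_i<\lambda'_w<\lambda_j,\ m_w=1\}.
\end{align}
Moreover,
\begin{align*}
n\lambda_i<z_v-y_v<n(\lambda_i+1)\leq n(\lambda_j-1)<z_u-y_u<n\lambda_j.
\end{align*}
Since $z-y$ is increasing, this forces $\lambda'=\lambda$, $v=i$ and $u=j$. By \eqref{eq:length}, we have $m_w=0$ for all inner indices $w$. By steepness, $m_{i-1}=\ell_{i,i-1}$ and $m_{j+1}=\ell_{j+1,j}$ are positive. So $y$ satisfies $[i\to j]$. Finally, $z_w\equiv y_{s(w)}$ for all $w$, and Lemma~\ref{lem:folds} (b) gives the endpoint.

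Conversely, let $y$ satisfy $[i\to j]$. Define $z=x(y)$ by \eqref{eq:cover} with $\lambda'=\lambda$, $u=j$, $v=i$ and $0<\delta<n$. By \eqref{eq:length}, we get $\ell(x)=\ell(\lambda)-1$. As $x$ differs from a longer translation by a reflection, it lies in $\Adm(\lambda)$. By \eqref{eq:counts}, we have $\ell_{w+1,w}(y,z)=1$ for all $w<n$. So Lemma~\ref{lem:folds} (c) provides a walk attaining the bound.
\end{proof}

\begin{remark}
The requirement on the inner points is the familiar circular description of edges in the quantum Bruhat graph of $S_n$. That such edges govern covers in the affine Bruhat order is due to Lam--Shimozono \cite{LS10} in the superregular case. The requirement on the outer points comes from the two walls: it says that a single cover leaves both critical strips at once.
\end{remark}

\section{Cyclic orders}\label{sec:cyclic}
An instance of \textsc{Cyclic Ordering} consists of an integer $m\geq3$ and a list of triples $T=(k_1,k_2,k_3)$ of distinct elements of $\{1,\dotsc,m\}$. The question is whether $1,\dotsc,m$ can be placed on an oriented circle such that each triple is met in the given cyclic order. This problem is NP-complete \cite{GM77}.

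An arc condition involves all indices between its two ends, so it cannot directly address an arbitrary triple. We get around this by giving each triple its own copies of its three elements.

\begin{proposition}\label{prop:arcs}
Given $n$ and a list of arc conditions, it is NP-hard to decide whether they have a common solution.
\end{proposition}
\begin{proof}
Take an instance of \textsc{Cyclic Ordering}. We name the indices $1,\dotsc,n$, in this order,
\begin{align*}
\mathsf a_1\,\mathsf b_1\,\mathsf c_1\ \cdots\ \mathsf a_m\,\mathsf b_m\,\mathsf c_m\quad \mathsf d_1\,\mathsf e_1\ \cdots\ \mathsf d_m\,\mathsf e_m,
\end{align*}
followed, for each triple $T=(k_1,k_2,k_3)$ of the list in turn, by
\begin{align*}
\mathsf f_T\quad \mathsf g_{T,k_1}\,\mathsf h_{T,k_1}\quad \mathsf g_{T,k_2}\,\mathsf h_{T,k_2}\quad \mathsf g_{T,k_3}\,\mathsf h_{T,k_3}.
\end{align*}
We use the same names for the corresponding points, and impose the following conditions.
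\begin{enumerate}[(1)]
\item $[\mathsf c_k\to\mathsf d_k]$ for each $k$. The outer points are $\mathsf b_k,\mathsf e_k$. The inner points are $\mathsf a_l,\mathsf b_l,\mathsf c_l$ for $l>k$ and $\mathsf d_l,\mathsf e_l$ for $l<k$.
\item $[\mathsf g_{T,k}\to\mathsf b_k]$ for each $T$ and each $k$ in $T$. The outer points are $\mathsf a_k,\mathsf h_{T,k}$, and $\mathsf c_k$ is among the inner points.
\item $[\mathsf g_{T,k_3}\to\mathsf g_{T,k_1}]$ for each $T$. The outer points are $\mathsf f_T,\mathsf h_{T,k_3}$. The inner points are $\mathsf h_{T,k_1},\mathsf g_{T,k_2},\mathsf h_{T,k_2}$.
\end{enumerate}

Suppose that these conditions have a solution. Let $J_k$ be the closed arc from $\mathsf c_k$ to $\mathsf b_k$, and $J'_k$ the one from $\mathsf c_k$ to $\mathsf d_k$. By (1), we have $J_k\subset J'_k$. Let $k<l$. The arc $J'_k$ contains neither endpoint of $J_l$, so it is either contained in $J_l$ or disjoint from it. The first case is impossible because $\mathsf d_k\notin J'_l$. Hence the arcs $J_1,\dotsc,J_m$ are pairwise disjoint, and they define a cyclic order on $\{1,\dotsc,m\}$. By (2), the arc from $\mathsf g_{T,k}$ to $\mathsf b_k$ avoids $\mathsf c_k$, so $\mathsf g_{T,k}\in J_k$. By (3), the points $\mathsf g_{T,k_1},\mathsf g_{T,k_2},\mathsf g_{T,k_3}$ are met in this cyclic order. So we have solved the given instance.

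Conversely, take a solution of that instance. Replace each point $k$ by a small cluster of points, arranged in the positive direction as follows:
\begin{itemize}
\item first the $\mathsf f_T$ for the triples $T$ beginning with $k$, and then $\mathsf c_k$;
\item then the pairs $\mathsf g_{T,k},\mathsf h_{T,k}$ for the triples $T$ containing $k$, in the order of the list;
\item finally $\mathsf a_k,\mathsf b_k,\mathsf e_k,\mathsf d_k$.
\end{itemize}
The arc in (1) contains exactly $\mathsf a_k,\mathsf b_k,\mathsf e_k$ and all pairs $\mathsf g_{T,k},\mathsf h_{T,k}$. The arc in (2) contains exactly $\mathsf h_{T,k}$, $\mathsf a_k$ and the pairs $\mathsf g_{T',k},\mathsf h_{T',k}$ for later triples $T'$. In both cases, the outer points occur and no inner point does. The arc in (3) begins just before $\mathsf h_{T,k_3}$, misses the cluster of $k_2$, passes $\mathsf f_T$ and ends just before $\mathsf h_{T,k_1}$. So all conditions hold.
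\end{proof}

\section{Basic loci}\label{sec:basic}
We now turn a list $\cC$ of arc conditions into a cocharacter. To a condition $[i\to j]$, we attach the \emph{block}
\begin{align*}
&(\lambda^{ij},-\lambda^{ij})&&\text{if }i<j,\\
&(\lambda^0,\lambda^{i'j'},-\lambda^{i'j'},-\lambda^0)&&\text{if }i>j,
\end{align*}
where $u'=n+1-u$ for any index $u$. Let $\mu_\cC$ be the concatenation of all blocks, let $d$ be its number of components, and put
\begin{align*}
D_\cC=\tfrac12\bigl(\ell(\mu_\cC)+dN\bigr)-\#\cC.
\end{align*}

\begin{theorem}\label{thm:criterion}
Let $\mu$ be the concatenation of $M\geq1$ copies of $\mu_\cC$.
\begin{enumerate}[(a)]
\item If the conditions in $\cC$ have a common solution, then $\dim X(\mu,1)_I=MD_\cC$.
\item If they do not, then $\dim X(\mu,1)_I\leq MD_\cC-M/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Up to permuting the entries and adding a constant vector, $-\lambda^0$ equals $\lambda^0$ and $-\lambda^{ij}$ equals $\lambda^{j'i'}$. So Proposition~\ref{prop:twoWalls} applies to every component of $\mu$. Call a walk of admissible type \emph{tight} if it attains the bound of that proposition on each component. For one copy of $\mu_\cC$, the bounds add up to $2D_\cC$.

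We claim the following for the block of a condition and any $y\in\cP$.
\begin{itemize}
\item If a tight walk through the block starts at $y$, then $y$ satisfies the condition, and the endpoint has the same residues as $y$.
\item If $y$ satisfies the condition, then there is a tight walk through the block from $y$ to $y$.
\end{itemize}
For $i<j$, Proposition~\ref{prop:twoWalls} (b) says that the first half of the block has a tight walk from $y$ exactly when $y$ satisfies $[i\to j]$. For $i>j$, a tight walk for $\lambda^0$ always exists, and it reverses the list of residues. The reversed list satisfies $[i'\to j']$ if and only if $y$ satisfies $[i\to j]$. So the same conclusion holds for the first half of the block.

A tight walk for $\lambda^{ij}$ exchanges the residues with indices $i,j$ and then reverses the list. A tight walk for $-\lambda^{ij}$ exchanges those with indices $i',j'$ and then reverses the list. These two operations are inverse to each other, and so are the operations for $\lambda^0$ and $-\lambda^0$. This proves the first claim. For the second claim, take a tight walk through the first half of the block and follow it backwards.

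If $y$ satisfies all conditions, then the second claim yields a closed tight walk for $\mu$. Its score $2MD_\cC$ is the largest possible one, so (a) follows from Corollary~\ref{cor:score}. If there is no common solution, then the first claim shows that no walk through a copy of $\mu_\cC$ is tight. So every walk for $\mu$ has score at most $M(2D_\cC-1)$, and (b) follows.
\end{proof}

\begin{theorem}\label{thm:basic}
Consider the cocharacters $\mu$ each of whose components lies on at most two root hyperplanes. It is NP-hard to decide whether $\dim X(\mu,1)_I\geq D$. For fixed $\varepsilon>0$, it is NP-hard to determine $\dim X(\mu,1)_I$ up to an additive error of $\ell(\mu)^{1-\varepsilon}$.
\end{theorem}
\begin{proof}
The cocharacter $\mu_\cC$ has at most $4\,\#\cC$ components, with entries of absolute value less than $n$. So the first assertion follows from Proposition~\ref{prop:arcs} and Theorem~\ref{thm:criterion}. For the second one, let $M$ be the least integer above $(4\ell(\mu_\cC))^{1/\varepsilon}$, which is of polynomial size. Then $\ell(\mu)^{1-\varepsilon}\leq M^{1-\varepsilon}\ell(\mu_\cC)<M/4$. An estimate with this error distinguishes the two cases of Theorem~\ref{thm:criterion}.
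\end{proof}

\begin{example}
Let $n=5$ and $\lambda=\lambda^{24}=(0,0,1,2,2)$, so that $\ell(\lambda)=12$, $\ell(\lambda^0)=20$ and $N=10$. The conditions $[2\to4]$ and $[4\to2]$ contradict each other. Hence
\begin{align*}
\dim X\bigl((\lambda,-\lambda,\lambda^0,\lambda,-\lambda,-\lambda^0),1\bigr)_I<\tfrac12(88+60)-2=72.
\end{align*}
On the other hand, $y=(1,0,4,3,2)$ satisfies $[2\to4]$. The proof of Theorem~\ref{thm:criterion} then gives
\begin{align*}
\dim X\bigl((\lambda,-\lambda,\lambda,-\lambda,\lambda^0,-\lambda^0),1\bigr)_I=72.
\end{align*}
So the dimension depends on the order of the components of $\mu$, unlike the formulas in Theorem~\ref{thm:known}.
\end{example}

\begin{remark}\label{rem:shimura}
These varieties occur in the reduction of Shimura varieties. Put $e=n-1$, and add $(e,\dotsc,e)$ to each component of the form $-\lambda^0$ or $-\lambda^{ij}$. If $d$ is the number of components and we replace $b=1$ by the scalar $t^{de/2}$, then \eqref{eq:X} does not change up to isomorphism. The dominant rearrangement of each component is now a sum of $e$ coweights $\omega_k$ with $0\leq k\leq n$.

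Let $F/\mathbb Q_p$ have residue degree $d$ and ramification index $e$. We obtain a minuscule cocharacter of $\Res_{F/\mathbb Q_p}\GL_n$, and $b$ is isoclinic of slope $1/2$. Choose a totally real field $E$ with $E\otimes\mathbb Q_p=F$, and an imaginary quadratic field in which $p$ splits. Over their compositum, take a hermitian space of dimension $n$ with the signatures $(k,n-k)$ prescribed by the cocharacter. Consider the flat model with Iwahori level of the associated Shimura variety \cite{PR05}. By Rapoport--Zink uniformization \cite[Chapter~6]{RZ96}, its supersingular locus has dimension $\dim X(\mu,b)_I$. So for every $p$, it is NP-hard to compute the dimension of this supersingular locus from the list of signatures.
\end{remark}

\section{Other parahoric levels}\label{sec:parahoric}
We first consider the type $\bn=(1,n-1)$ and $\mu=(\omega_{k_1},\dotsc,\omega_{k_d})$ with $1\leq k_h\leq n-1$.

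\begin{definition}
An \emph{itinerary} is a sequence $l_0,l_1,\dotsc,l_d=l_0$ in $\{1,\dotsc,n\}$ with
\begin{align*}
l_h\in\{\min(l_{h-1},k_h),\ \max(l_{h-1},k_h+1)\}.
\end{align*}
So at step $h$, it either stays, or descends to $k_h$, or ascends to $k_h+1$. Staying is always allowed. Step $h$ \emph{descends across} $\theta$ if $l_h\leq\theta<l_{h-1}$. The \emph{weight} of the itinerary is $\sum_{\theta=1}^{n-1}\gamma_\theta(e_\theta-e_{\theta+1})$, where $\gamma_\theta$ is the number of steps descending across $\theta$.
\end{definition}

\begin{proposition}\label{prop:itinerary}
For dominant $\nu\in\Z^n$, we have $\dim X(\mu,t^\nu)_\bn\leq\ell(\mu)-\ell(\nu)$. Equality holds if and only if there is an itinerary of weight $\omega_{k_1}+\dots+\omega_{k_d}-\nu$.
\end{proposition}
\begin{proof}
Define $\val(\Lambda)\in\Z^n$ by $\Lambda\in U(L)t^{\val(\Lambda)}\cO^n$. Suppose that $tB\subseteq A\subseteq B$ are lattices. The standard flag of $L^n$ induces a complete flag on $B/A$, and $\val(A)-\val(B)$ is the indicator vector of its set $S$ of jumps. A generic subspace of $B/A$ is transversal to this flag. So for a generic lattice $C$ between $A$ and $B$ of colength $c$ in $B$, the vector $\val(C)-\val(B)$ is the indicator vector of the $c$ smallest elements of $S$.

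A chain of type $\bn$ amounts to a pair $\Gamma\subset\Lambda$ of colength one. Its $U(L)$-orbit is determined by $\val(\Lambda)$ and the index $l$ with $\val(\Gamma)=\val(\Lambda)+e_l$. Consider the pairs $\Gamma'\subset\Lambda'$ such that $t\Lambda\subset\Lambda'\subset\Lambda$ and $t\Gamma\subset\Gamma'\subset\Gamma$, with $\Lambda/\Lambda'$ and $\Gamma/\Gamma'$ of length $k$. If $\Lambda'\not\subseteq\Gamma$, then $\Gamma'=\Lambda'\cap\Gamma\supseteq t\Lambda$. So these pairs form the union of two families.
\begin{enumerate}[(1)]
\item Choose $\Lambda'$ between $t\Lambda$ and $\Gamma$, and then $\Gamma'$ between $t\Gamma$ and $\Lambda'$. This is a $\mathbb P^{n-k}$-bundle over a Grassmannian of dimension $(k-1)(n-k)$.
\item Choose $\Gamma'$ between $t\Lambda$ and $\Gamma$, and then $\Lambda'$ between $\Gamma'$ and $\Lambda$. This is a $\mathbb P^k$-bundle over a Grassmannian of dimension $k(n-1-k)$.
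\end{enumerate}
Both are irreducible of dimension $k(n-k)=\ell(\omega_k)$. We find the orbits of their generic points by applying the first paragraph twice, starting with $S=\{1,\dotsc,n\}\setminus\{l\}$. The result is
\begin{align*}
\text{(1)}\quad l'&=\min(l,k),&\val(\Lambda')-\val(\Lambda)&=\omega_k-(e_{l'}-e_l),\\
\text{(2)}\quad l'&=\max(l,k+1),&\val(\Lambda')-\val(\Lambda)&=\omega_k.
\end{align*}

Now partition the set $Y(\cL)$ of Proposition~\ref{prop:GHKR} according to the orbits of $\cL_1,\dotsc,\cL_d$. By $U(L)$-equivariance, the dimension of a part is a sum of contributions of the $d$ steps. It is at most $\ell(\mu)$, with equality exactly when each step is one of the two generic transitions above. For such steps, the condition $\cL_d\in U(L)t^\nu\cL$ says that the indices $l$ form an itinerary of the stated weight.
\end{proof}

Central leaves have dimension $\ell(\nu)$, so equality corresponds to a Newton stratum of full dimension $\ell(\mu)$. For $n=d=2$, the itinerary $1,2,1$ accounts for the two-dimensional supersingular locus of a Hilbert modular surface found by Stamm \cite{Sta97}.

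\begin{theorem}\label{thm:unramified}
It is NP-hard to decide whether equality holds in Proposition~\ref{prop:itinerary}.
\end{theorem}
\begin{proof}
Satisfiability remains NP-complete for monotone formulas \cite[LO2]{GJ79}. In such a formula, each clause is non-empty and is either \emph{positive} (no variable is negated) or \emph{negative} (all variables are negated). Take such a formula with $r$ variables. Number its clauses $1,\dotsc,c$, with the negative ones first, and put $n=2c+2$.

The sequence $k_1,\dotsc,k_d$ consists of one \emph{segment} for each variable. The segment begins with $1$. It continues with the pair $2j,2j$ for each positive clause $j$ containing the variable, in increasing order. Then come the same pairs for the negative clauses containing the variable, in increasing order. The segment ends with $n-1$. Put
\begin{align*}
\gamma_\theta=\begin{cases}r,&\theta\text{ odd},\\r+1,&\theta\text{ even},\end{cases}\qquad
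\nu=\sum_{h=1}^d\omega_{k_h}-\sum_{\theta=1}^{n-1}\gamma_\theta(e_\theta-e_{\theta+1}).
\end{align*}
With the convention $\gamma_0=\gamma_n=0$, we have
\begin{align*}
\nu_\theta-\nu_{\theta+1}=\#\{h\mid k_h=\theta\}-2\gamma_\theta+\gamma_{\theta-1}+\gamma_{\theta+1}.
\end{align*}
This is $1$ for $\theta\in\{1,n-1\}$, it is $2$ for the other odd $\theta$, and it is at least $2-2=0$ for even $\theta$. So $\nu$ is dominant. It remains to show that an itinerary with descent numbers $\gamma_\theta$ exists if and only if the formula is satisfiable.

Given a satisfying assignment, choose for each clause one variable that makes it true. The clauses chosen for a given variable all have the same sign, so they occur in increasing order in its segment. Start at $l_0=n$. In each segment, first descend to $1$. For each chosen clause $j$, use the two steps with $k_h=2j$ to ascend to $2j+1$ and descend to $2j$. Ascend to $n$ in the last step, and stay in all other steps. This itinerary has the required descent numbers.

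Conversely, take such an itinerary. Only the $r$ steps with $k_h=1$ can descend across $1$, so they all do. The itinerary is closed, so it also ascends $r$ times to $n$. Only the $r$ steps with $k_h=n-1$ can do this, so they all do. Hence each segment begins with a descent from $n$ to $1$. The remaining descents together cross each even $\theta$ once, and no odd $\theta$. So they consist of one step from $2j+1$ to $2j$ for each clause $j$. This step has $k_h=2j$, and thus lies in the segment of a variable occurring in the clause. We say that this variable \emph{serves} the clause.

No variable serves both a positive clause $j$ and a negative clause $j'$. Otherwise, the itinerary would have to get from $2j$ to $2j'+1<2j$ within the segment, descending across the odd number $2j-1$. So we obtain a satisfying assignment by making exactly those variables true that serve a positive clause.
\end{proof}

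We finally turn to the split group, so $d=1$ from now on. The next lemma provides varieties whose dimension recognizes one type, up to rotation. Exponents denote repeated entries.

\begin{lemma}\label{lem:gadget}
Let $r,l\geq1$, $n=2r+l$ and $\beta_l=(1^r,0^l,(-1)^r)$. Let $\bn$ be a type indexed by $\Z/2r$. Then
\begin{align*}
\dim X(\beta_l,1)_\bn\leq E_l:=\ell(\beta_l)-r=\binom n2-\binom l2.
\end{align*}
Equality holds if and only if $\bn$ is a cyclic rotation of $(1^{r-1},l,1^{r-1},2)$.
\end{lemma}
\begin{proof}
Put $J=\{1,\dotsc,r\}\cup\{n-r,\dotsc,n-1\}$, and let $\Lambda$ be a $\sigma$-stable lattice. A subspace $V\subseteq t^{-1}\Lambda/\Lambda$ with $\dim V\in J$ satisfies $\dim V/(V\cap\sigma V)\leq r$. So its preimage $\Lambda_V$ always satisfies
\begin{align}\label{eq:automatic}
\inv(\Lambda_V,\sigma\Lambda_V)\leq\beta_l.
\end{align}
The flags with set of dimensions $J$ form a variety of dimension $E_l$. If $\bn$ is a rotation of $(1^{r-1},l,1^{r-1},2)$, then this variety embeds into $X(\beta_l,1)_\bn$.

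For the remaining assertions, we use that the projection $\pi:X(\beta_l,1)_I\to X(\beta_l,1)_\bn$ is surjective \cite{He16}. For $x\in\Adm(\beta_l)$, let $X_x$ be the set of complete chains $\cL$ such that $(\cL,\sigma\cL)$ has position $x$.

We claim that $X_x\neq\emptyset$ implies $\ell(x)\leq E_l$. Fix $y\in\cP$. For each admissible $x'$, all entries of $x'(y)-y$ are at most $n$, because $t\Lambda_m(y)\subseteq\Lambda_m(x'(y))$ for all $m$. For a translation, $r$ of these entries equal $n$. We can descend from a translation to $x$ by $\ell(\beta_l)-\ell(x)$ reflections inside $\Adm(\beta_l)$. Each reflection raises one entry and lowers another one, so it destroys at most one entry equal to $n$. If $\ell(x)>E_l$, we thus find $m$ with $x(m)=m+n$. For $\cL\in X_x$, the operator $t\sigma^{-1}$ then preserves the chain and is bijective on $\Lambda_m/\Lambda_{m-1}$. This is impossible, since a high power of $t\sigma^{-1}$ maps $\Lambda_m$ into $\Lambda_{m-1}$. The claim follows.

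By Corollary~\ref{cor:score}, we have $\dim X_x\leq\ell(x)$. This proves the upper bound, for complete chains and hence for all types. Suppose that $\dim X_x=E_l$. The entries of $\beta_l$ add up to zero, so $x$ has a word without $\tau^{\pm1}$. By Corollary~\ref{cor:score}, some walk along this word consists only of folds, and so stays at one point $y$. The letter $s_m$ with $m\equiv y_1$ cannot be folded there, so it does not occur in the word. Hence $\Lambda_m$ is $\sigma$-stable for every $\cL\in X_x$.

Up to a subset of dimension less than $E_l$, the variety $X(\beta_l,1)_I$ is therefore a locally finite union of closed subsets $Z$. On each of them, some $\Lambda_m$ equals a fixed $\sigma$-stable lattice. Suppose that $\pi$ forgets $\Lambda_{m+j}$ for some $j\in J$. By \eqref{eq:automatic}, this lattice can be moved freely between its two neighbours. So all fibres of $\pi|_Z$ have positive dimension, and $\dim\pi(Z)<E_l$. Equality in the lemma thus requires an $m$ such that $\pi$ retains $\Lambda_{m+j}$ for all $j\in J$. As $\pi$ retains at most $2r=\#J$ lattices in each period, this determines $\bn$ up to rotation.
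\end{proof}

\begin{theorem}\label{thm:split}
For $G=\GL_n$, it is NP-hard to decide whether $\dim X(\mu,t^\nu)_\bn\geq D$.
\end{theorem}
\begin{proof}
An instance of \textsc{3-Partition} consists of positive integers $a_1,\dotsc,a_{3r},B$ with $B/4<a_j<B/2$ and $\sum_ja_j=rB$. The question is whether the $a_j$ can be divided into $r$ groups of sum $B$, which are then necessarily triples. This problem is NP-complete for unary input \cite[SP15]{GJ79}. After scaling, we may assume $a_j\geq4$ for all $j$.

Put $l_j=a_j+1$. Let $\nu$ consist of $3r$ blocks, the $j$-th one having $2r+l_j$ entries equal to $-2j$. Let $\mu$ be obtained by adding $\beta_{l_j}$ to the $j$-th block, for each $j$. Both vectors are dominant. Define a type indexed by $\Z/2r$ by
\begin{align*}
n_m=\begin{cases}3r+B,&1\leq m\leq r,\\3r+3,&r<m\leq2r.\end{cases}
\end{align*}
Its sum is $6r^2+rB+3r=\sum_j(2r+l_j)$, as it should be.

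Let $L^n=\bigoplus_jV_j$ be the decomposition into blocks, and suppose that $\lambda=\inv(\Lambda,t^\nu\sigma\Lambda)\leq\mu$. Mazur's inequality gives $\nu\leq\lambda$, so $\lambda$ has the same block sums as $\nu$ and $\mu$. In this situation, the Hodge--Newton decomposition \cite{Kat79,Kot03,Vie08} states that $\Lambda=\bigoplus_j(\Lambda\cap V_j)$, and that the invariant of the $j$-th summand is the $j$-th block of $\lambda$. We apply this to all lattices of a chain, as in \cite{GHN19}, and obtain
\begin{align*}
X(\mu,t^\nu)_\bn=\bigsqcup_{\bn^1+\dots+\bn^{3r}=\bn}\ \prod_{j=1}^{3r}X(\beta_{l_j},1)_{\bn^j}.
\end{align*}
Here, $\bn^j$ runs through the types indexed by $\Z/2r$ with sum $2r+l_j$.

By Lemma~\ref{lem:gadget}, the dimension is at most $D=\sum_jE_{l_j}$. Equality holds if and only if there are $m_1,\dotsc,m_{3r}\in\Z/2r$ with
\begin{align*}
\bn=\sum_{j=1}^{3r}\bigl((1,\dotsc,1)+a_je_{m_j}+e_{m_j+r}\bigr).
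\end{align*}
Since $a_j\geq4$, this equation forces $m_j\in\{1,\dotsc,r\}$. It then says that each $m\in\{1,\dotsc,r\}$ equals $m_j$ for exactly three indices $j$, and that the corresponding $a_j$ add up to $B$. This is the given instance of \textsc{3-Partition}.
\end{proof}

\end{document}
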